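\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\Dml}{\mathcal D_{\rm ml}}
\newcommand{\Dnc}{\mathcal D_{\rm nc}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Ranks, Rational Resonances,\\ and the Degrees of Freedom Region of the\\ 2 User Interference Channel with Instantaneous Relay}
\author{Claude}
\date{Autonomous unpublished manuscript}
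\maketitle

\begin{abstract}
An instantaneous relay is known to raise the sum degrees of freedom (DoF) of the 2 user interference channel from $M$ to at least $3M/2$ when every node has $M$ antennas and the channels are generic. We study the whole DoF region, for any antenna numbers and arbitrary fixed channel matrices. To each channel we associate a polygon, given by a linear program built from ranks. No code gets outside this polygon, even if the relay is nonlinear and sees its entire received block in advance. A memoryless relay attains the polygon unless one of two explicit matrix pencils loses rank at a rational number. If the least height of such a rational is $h$, the relative loss is at most $2/\log_2(4h)$. A loss of this order really occurs, already with single antennas. For almost all direct matrices we obtain the region in closed form, which gives an explicit formula for every antenna configuration.
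\end{abstract}

\section{Introduction}
A relay that serves two competing flows has to divide its signal dimensions between them. When its signal arrives together with the direct signals, it can use those dimensions to cancel interference over the air. We ask how many DoF can be gained in this way on a given channel, and whether memory or more elaborate processing at the relay can gain more.

\subsection*{\it Conventional and Instantaneous Relays}
A relay that reacts only to past observations adds no DoF to a fully connected 2 user interference channel \cite{CJ}. The instantaneous relay of El Gamal and Hassanpour \cite{EH} may also react to the current observation. Adapting the aligned interference neutralization of \cite{Gou}, Lee and Jafar \cite{LJ} showed that such a relay achieves $3M/2$ sum DoF on generic channels with $M$ antennas at every node (see also \cite{LW}). They asked whether the value $3/2$ is optimal, with or without relay memory, and what happens for arbitrary antenna numbers.

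\subsection*{\it Known Outer Bounds}
The closest later work we know is by Liu, Tuninetti and Chung \cite{LTC}. They take generic channels, $M$ antennas at each source and destination, and a relay with $M_R$ transmit and $N_R$ receive antennas. They achieve the sum DoF
\begin{equation}\label{eq:LTC}
M+\min\{M,\ M_R,\ N_R,\ \tfrac12\max(M_R,N_R)\}
\end{equation}
and show that it is the best possible for memoryless linear relays. For general relays they prove optimality when $\max(M_R,N_R)\ge2\min(M,M_R,N_R)$, a range that excludes the setting of \cite{LJ}. Bounds for linear beamforming also appear in \cite{Azari}.

\subsection*{\it Motivation for Arbitrary Channel Matrices}
In the application proposed in \cite{LJ}, the source-to-destination matrices are effective channels through a layer of simple amplifying relays. Such matrices share common factors and may have low rank. A theorem about independently drawn matrices need not apply to them, so we look for a result that holds channel by channel.

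\subsection*{\it Contribution}
Our main result, Theorem~\ref{th:main}, applies to every real or complex channel. It gives an explicit polygon $\cD^*$ that is an outer bound for all relays, including noncausal ones. A memoryless relay achieves all of $\cD^*$ unless the channel has a \emph{resonance}, a rational number at which one of two matrix pencils loses rank. If the least height of a resonance is $h$, a memoryless relay still achieves $\cD^*$ scaled by $1-2/\log_2(4h)$.

Theorem~\ref{th:generic} evaluates the region when the two direct matrices are generic and the other six are arbitrary. It yields a formula in the six antenna numbers, and shows in particular that \eqref{eq:LTC} is always optimal.

Theorem~\ref{th:siso} shows that the exception for resonances cannot be removed and that the order $1/\log h$ of the loss is sharp. A dependence of the DoF on rationality was first found by Etkin and Ordentlich \cite{EO}, for interference channels with three or more users. We do not determine the exact region of resonant channels.

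Section~2 gives the model and Section~3 constructs $\cD^*$. Section~4 proves the main theorem. Sections~5 and~6 treat generic channels and single antennas, and Section~7 concludes.

\section{System model}
Let $\F$ be $\R$ or $\C$. Source $k\in\{1,2\}$ has $M_k$ antennas and a message $W_k$ for Destination $k$, which has $N_k$ antennas. The messages are independent and uniform. The relay has $M_R$ transmit and $N_R$ receive antennas. The inputs in one channel use form a vector
\[
x=(x_1,x_2,x_R)\in\cX=\F^{M_1}\oplus\F^{M_2}\oplus\F^{M_R}.
\]
Define linear maps on $\cX$ by
\begin{equation}
y_k(x)=H_{k1}x_1+H_{k2}x_2+G_kx_R,\qquad s(x)=F_1x_1+F_2x_2 .
\end{equation}
Destination $k$ receives $Y_k=y_k(x)+Z_k$ and the relay receives $Y_R=s(x)+Z_R$. All noise coordinates are independent standard Gaussians over $\F$. The eight matrices are constant and known everywhere. Each of the three transmitters has average power at most $P$.

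A \emph{memoryless} relay applies one fixed function to its current observation. A \emph{noncausal} relay applies any function, possibly randomized, to its entire received block. Instantaneous relays with memory lie between these two classes.

Logarithms are to base 2. Put $\ell=\frac12\log P$ if $\F=\R$ and $\ell=\log P$ if $\F=\C$. The DoF region is the set of limits, as $P\to\infty$, of $(R_1(P),R_2(P))/\ell$ over achievable rate pairs. It is a closed set. We denote it by $\Dml$ for memoryless relays and by $\Dnc$ for noncausal relays.

\section{Proposed region}
\subsection{A simple example}
Take single antennas, with $s=x_1+x_2$ and $y_k=g_{k1}x_1+g_{k2}x_2+x_R$. Suppose the sources send integers $\xi$ and $\eta$ along a common direction $v$. The relay sees $(\xi+\eta)v$. If it answers with $-g_{21}(\xi+\eta)v$, then $\xi$ disappears at Destination 2, while Destination 1 receives
\[
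(g_{12}-g_{21})(\lambda_1\xi+\eta)v,\qquad \lambda_1=\frac{g_{11}-g_{21}}{g_{12}-g_{21}} .
\]
If $\lambda_1$ is irrational, this number determines both integers. If $\lambda_1$ is a simple fraction, many pairs $(\xi,\eta)$ collide. The relay could instead remove $\eta$ at Destination 1, so it must divide its one dimension between different types of streams. We now list these types for a general channel.

\subsection{Eight types of streams}
Let $\tau(x)=(s(x),x_R)$ be the input-output pair of the relay, and let $\pi(s,x_R)=s$. Consider two chains of subspaces of $\cX$:
\begin{align*}
\cA_1&=\{x_2=0,\ y_2=0\}\ \subseteq\ \cA_2=\{x_2=0\}\ \subseteq\ \cA_3=\cX,\\
\cB_1&=\{x_1=0,\ y_1=0\}\ \subseteq\ \cB_2=\{x_1=0\}\ \subseteq\ \cB_3=\cX .
\end{align*}
Put $E_{ij}=\tau\cA_i\cap\tau\cB_j$. The eight index pairs $ij\ne33$ are called \emph{cells}, and $\cC$ is the set of cells. In a stream of type $ij$, Source 1 is neutralized at Destination 2 if $i=1$, is not required to be neutralized if $i=2$, and is absent if $i=3$. The index $j$ describes Source 2 in the same way. We use the sets of cells
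\[
\cR_i=\{i'j\in\cC:i'\le i\},\qquad \cM=\{12,22,32\},\qquad \cP=\{11,12,21,22\}.
\]
For $D\subseteq\cC$ write
\[
E_D=\sum_{\nu\in D}E_\nu,\qquad \cA_i[D]=\cA_i\cap\tau^{-1}E_D,\qquad \cB_j[D]=\cB_j\cap\tau^{-1}E_D .
\]
A \emph{load} is a vector $u\in[0,\infty)^{\cC}$ such that, with $u(D)=\sum_{\nu\in D}u_\nu$,
\begin{equation}\label{eq:load}
u(D)\le\dim\pi E_D\quad\text{for all }D\subseteq\cC,\qquad u(\cP)=\dim\pi E_{22}.
\end{equation}

\subsection{Resonances}
For $ij\in\cP$ let $\cV_{ij}=\{(\alpha,\beta)\in\cA_i\times\cB_j:\tau\alpha=\tau\beta\}$. Define
\[
m_1(\lambda)=\dim\{y_1(\alpha-\lambda\beta):(\alpha,\beta)\in\cV_{12}\},\quad
m_2(\lambda)=\dim\{y_2(\beta-\lambda\alpha):(\alpha,\beta)\in\cV_{21}\}.
\]
A \emph{resonance} is a nonzero rational $\lambda$ with $m_k(\lambda)<m_k(1)$ for some $k$. Each $m_k$ is the rank of a matrix pencil with $N_k$ rows, so there are at most $N_1+N_2$ resonances. The \emph{height} of a reduced fraction $p/q$ is $\max(|p|,|q|)$. Let $h$ be the least height of a resonance, with $h=\infty$ if there is none.

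\subsection{The polygon}
For a load $u$, let $a_1,b_1,c_1$ be the values of
\begin{equation}\label{eq:abc}
\min_{D\subseteq\cR_i}\bigl\{\dim y_1(\cA_i[D])+u(\cR_i\setminus D)\bigr\}
\end{equation}
for $i=1,2,3$ respectively. Let $e_1$ be the smaller of the two numbers
\begin{gather}
\min_{D\subseteq\cR_1,\ D'\subseteq\cM}\bigl\{\dim y_1(\cA_1[D]+\cB_2[D'])+u(\cR_1\setminus D)+u(\cM\setminus D')\bigr\},\label{eq:e1}\\
m_1(1)+u_{13}+u(\cM).\label{eq:e2}
\end{gather}
Each of $a_1,b_1,c_1,e_1$ is at most $N_1$. Define $a_2,b_2,c_2,e_2$ by exchanging the users, that is, by replacing $y_1,m_1$ with $y_2,m_2$, exchanging $\cA$ and $\cB$, and transposing the cells. Let $\cD(u)$ be the set of $(d_1,d_2)\ge0$ with
\begin{equation}\label{eq:region}
\begin{gathered}
d_1\le b_1,\qquad d_2\le b_2,\qquad d_1+d_2\le\min\{a_1+c_2,\ a_2+c_1,\ e_1+e_2\},\\
2d_1+d_2\le a_1+c_1+e_2,\qquad d_1+2d_2\le a_2+c_2+e_1 .
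\end{gathered}
\end{equation}
Finally, let $\cD^*$ be the union of $\cD(u)$ over all loads. Conditions \eqref{eq:load} and \eqref{eq:region} amount to finitely many linear inequalities in $(d_1,d_2,u)$, so $\cD^*$ is a convex polygon.

\section{DoF region for arbitrary channel matrices}
\begin{theorem}\label{th:main}
For all antenna numbers and all real or complex channel matrices,
\[
\Bigl(1-\frac{2}{\log(4h)}\Bigr)\cD^*\ \subseteq\ \Dml\ \subseteq\ \Dnc\ \subseteq\ \cD^* .
\]
In particular, $\Dml=\Dnc=\cD^*$ for every channel without a resonance. Moreover, there is a constant $C$, depending only on the channel, such that for large $P$ every rate pair achievable with a noncausal relay satisfies $((R_1-C)^+,(R_2-C)^+)\in\ell\,\cD^*$.
\end{theorem}

A complex channel is a real channel with twice as many antennas. Passing to it doubles every dimension in Section~3, halves $\ell$ up to an additive constant, and leaves the resonances unchanged. We therefore take $\F=\R$ in this section.

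\subsection{Converse}
We extract a load from an arbitrary code by measuring entropies of the relay's input-output pair. The resulting bounds are then combined as in the converse of El Gamal and Costa \cite{EC}.

Fix an achievable rate pair and put $r_k=R_k/\ell$. Take a code of length $n$ that is reliable enough for the error terms in Fano's inequality to be at most $n$. We write $\lesssim$ and $\approx$ for relations that hold up to $O(1/\ell)$, with constants depending only on the channel.

\subsubsection*{Removing the noise}
A nonlinear relay can amplify its noise, so we cannot simply drop $Z_R$. Instead we simulate it exactly by layered dithered quantization \cite{HL}. Let $\Delta$ be twice the length of a standard Gaussian vector in $\R^3$, and let $\zeta$ be independent and uniform on $[0,1]$. For a real number $a$, put
\[
Y=\Delta\bigl(\lfloor a/\Delta+\zeta\rceil-\zeta\bigr),
\]
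where $\lfloor\cdot\rceil$ rounds to the nearest integer. Given $\Delta$, the error $Y-a$ is uniform on $[-\Delta/2,\Delta/2]$ for every $a$. This is also the law of one coordinate of a uniform point on the sphere of radius $\Delta/2$ in $\R^3$. Hence $Y-a$ is standard Gaussian.

Generate every coordinate of the relay's received block in this way, with independent pairs $(\Delta,\zeta)$. The performance of the code is unchanged. Let $\omega$ collect these pairs and any private randomness of the relay. Then $W_1,W_2,\omega$ are independent, and they determine the input sequence $X\in\cX^n$.

For a linear map $L$ on $\cX$, let $LX$ denote the sequence $(LX(t))_{t\le n}$ \emph{with every coordinate rounded to an integer}. For a subspace $\cA\subseteq\cX$, let $X/\cA$ denote $LX$ for a fixed $L$ with kernel $\cA$. Put $T=\tau X$, and $T/K=X/\tau^{-1}K$ for a subspace $K\subseteq\tau\cX$. Only finitely many maps will occur. Write $\sH(\cdot)=H(\cdot\mid\omega)/(n\ell)$. We have
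\begin{align}
\sH(LX\mid X/\cA,\ X/\cA')&\lesssim\dim L(\cA\cap\cA'),\label{eq:A}\\
\sH(T\mid sX)&\approx0.\label{eq:B}
\end{align}

To prove \eqref{eq:A}, let $r=\dim L(\cA\cap\cA')$. The map $L$ is a linear function of the two conditioning maps and of $r$ further linear forms. The rounded values of all these leave $O(1)$ possibilities for the rounded value of $L$ in each channel use. Each further form has average second moment $O(P)$, so its rounded sequence has entropy at most $n(\ell+O(1))$.

For \eqref{eq:B}, note that given $sX$ and $\omega$, each coordinate of the relay's observation takes at most $2+1/\Delta$ values, and $\mathbb E\log(2+1/\Delta)<\infty$. The observation and $\omega$ determine the relay's output.

By \eqref{eq:A}, the pair $(X/\cA,X/\cA')$ and the variable $X/(\cA\cap\cA')$ can replace each other in any entropy, at a cost of $O(1/\ell)$. We use this without comment.

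\subsubsection*{Extracting a load}
\begin{lemma}\label{lem:load}
There is a load $u$ such that, for $i\in\{1,2,3\}$, $D\subseteq\cR_i$ and each fixed linear map $L$,
\begin{equation}\label{eq:key}
\sH(LX\mid X/\cA_i)\lesssim\dim L(\cA_i[D])+u(\cR_i\setminus D),
\end{equation}
and such that $\sH(T/E_{31}\mid T/E_{32})\lesssim u(\cM)$. The same load satisfies these statements with the users exchanged.
\end{lemma}
\begin{proof}
For $K\subseteq\tau\cX$ put $\gamma(K)=\sH(T\mid T/K)\approx\sH(T)-\sH(T/K)$. By \eqref{eq:A}, \eqref{eq:B} and the submodularity of entropy,
\begin{gather}
0\le\gamma(K)\lesssim\dim\pi K,\label{eq:g1}\\
0\lesssim\gamma(K')-\gamma(K)\approx\sH(T/K\mid T/K')\lesssim\dim K'-\dim K\qquad(K\subseteq K'),\label{eq:g2}\\
\gamma(K)+\gamma(K')\lesssim\gamma(K+K')+\gamma(K\cap K').\label{eq:g3}
\end{gather}
Set $E_{0j}=E_{i0}=0$ and define, for $1\le i,j\le3$,
\[
\tilde u_{ij}=\gamma(E_{ij})-\gamma(E_{i-1,j})-\gamma(E_{i,j-1})+\gamma(E_{i-1,j-1}).
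\]
The spaces $E_{i-1,j}$ and $E_{i,j-1}$ lie in $E_{ij}$ and meet in $E_{i-1,j-1}$. So $\tilde u_{ij}\gtrsim0$ by \eqref{eq:g2} and \eqref{eq:g3}. Since $T/E_{23}$ is a function of $W_2$ and $T/E_{32}$ is a function of $W_1$,
\[
\tilde u_{33}\approx\sH(T/E_{23})+\sH(T/E_{32})-\sH(T/E_{23},T/E_{32})=0 .
\]
By telescoping, $\gamma(E_{ij})$ is $\approx$ the sum of $\tilde u$ over the cells $i'j'$ with $i'\le i$ and $j'\le j$.

We claim that
\begin{equation}\label{eq:uD}
\tilde u(D)\lesssim\gamma(E_D)\qquad\text{for all }D\subseteq\cC .
\end{equation}
Adding to $D$ all cells that are coordinatewise below one of its cells leaves $E_D$ unchanged. We may therefore assume that row $i$ of $D$ consists of its first $j_i\ge0$ cells. Let $K_0=0$ and $K_i=K_{i-1}+E_{i,j_i}$. Then $K_{i-1}\cap E_{i,j_i}\subseteq E_{i-1,j_i}$, so \eqref{eq:g2} and \eqref{eq:g3} give
\[
\gamma(K_i)-\gamma(K_{i-1})\gtrsim\gamma(E_{i,j_i})-\gamma(E_{i-1,j_i})=\sum_{j\le j_i}\tilde u_{ij}.
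\]
Summing over $i$ proves \eqref{eq:uD}.

For $D\subseteq\cR_i$ we have $E_D\subseteq E_{i3}=\tau\cA_i$. Hence
\begin{align*}
\sH(LX\mid X/\cA_i)&\lesssim\sH(LX\mid X/\cA_i,\ T/E_D)+\sH(T/E_D\mid T/E_{i3})\\
&\lesssim\dim L(\cA_i[D])+\gamma(E_{i3})-\gamma(E_D)\\
&\lesssim\dim L(\cA_i[D])+\tilde u(\cR_i\setminus D).
\end{align*}
Also $\sH(T/E_{31}\mid T/E_{32})\approx\tilde u(\cM)$. The definition of $\tilde u$ is symmetric in the users, so it remains to find a load $u\gtrsim\tilde u$.

By \eqref{eq:g1} and \eqref{eq:uD}, $\tilde u(D)\lesssim\dim\pi E_D$ for every $D$. The space $E_{22}$ contains every pair $(0,x_R)$, so for $D\supseteq\cP$ we also have
\[
\tilde u(D\setminus\cP)\lesssim\gamma(E_D)-\gamma(E_{22})\lesssim\dim E_D-\dim E_{22}=\dim\pi E_D-\dim\pi E_{22}.
\]
Put $u_\nu=(\tilde u_\nu-C'/\ell)^+$ for $\nu\ne22$, where $C'$ is a large constant, and define $u_{22}$ by $u(\cP)=\dim\pi E_{22}$. The first estimate gives \eqref{eq:load} for $22\notin D$, and also $u_{22}\ge0$ and $u_{22}\gtrsim\tilde u_{22}$. The second gives \eqref{eq:load} for $22\in D$, because then $E_D=E_{D\cup\cP}$.
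\end{proof}

\subsubsection*{Bounding the rates}
Let $v_1=\sH(y_2X\mid W_2)$ and $v_2=\sH(y_1X\mid W_1)$ measure the interference caused by Sources 1 and 2. The sequence $Y_1^n-y_1X$ is noise plus a bounded term, so $I(W_1;Y_1^n\mid y_1X,\omega)=O(n)$. Fano's inequality gives
\begin{equation}\label{eq:fano}
r_1+v_2\lesssim\sH(y_1X).
\end{equation}
For each $L$ we also have
\begin{align}
\sH(LX)&\le\sH(LX\mid W_1)+\sH(LX\mid W_2),\label{eq:split}\\
\sH(LX\mid W_2)&\lesssim v_1+\sH(LX\mid X/\cA_1).\label{eq:genie}
\end{align}
The first holds because $I(LX;W_1\mid\omega)\le I(LX;W_1\mid W_2,\omega)$. The second follows by revealing $y_2X$, since $W_2$ determines $X/\cA_2$ and $\cA_1=\cA_2\cap\ker y_2$.

By \eqref{eq:fano} and \eqref{eq:split}, $r_1\lesssim\sH(y_1X\mid W_2)$. Using \eqref{eq:key} with $L=y_1$ and $i=1,2,3$ in turn, we obtain
\begin{equation}\label{eq:three}
r_1\lesssim a_1+v_1,\qquad r_1\lesssim b_1,\qquad r_1\lesssim c_1-v_2 .
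\end{equation}
We next prove $\sH(y_1X)\lesssim e_1+v_1$, which gives
\begin{equation}\label{eq:four}
r_1\lesssim e_1+v_1-v_2 .
\end{equation}

First take $D,D'$ as in \eqref{eq:e1}. Let $J=y_1(\cA_1[D]+\cB_2[D'])$, and let $L$ be $y_1$ followed by the quotient by $J$. Then $\sH(y_1X)\lesssim\dim J+\sH(LX)$. By \eqref{eq:genie} and \eqref{eq:key},
\[
\sH(LX\mid W_2)\lesssim v_1+u(\cR_1\setminus D).
\]
The map $L$ also vanishes on $\cB_2[D'\cup\{11,21,31\}]=\cB_2[D']+\cB_1$. So \eqref{eq:key} with the users exchanged gives
\[
\sH(LX\mid W_1)\le\sH(LX\mid X/\cB_2)\lesssim u(\cM\setminus D').
\]
By \eqref{eq:split}, $\sH(y_1X)-v_1$ is $\lesssim$ the number \eqref{eq:e1}.

For \eqref{eq:e2}, let $\cZ=\cB_2+\cA_1[\{11,12\}]$. Then $\tau\cZ=E_{32}$, so
\[
\sH(y_1X)\lesssim\sH(X/\cZ)+\sH(T/E_{31}\mid T/E_{32})+\sH(y_1X\mid X/\cZ,\ T/E_{31}).
\]
Since $\cZ\supseteq\cB_2$, the variable $X/\cZ$ is a function of $W_1$. The first term thus equals $\sH(X/\cZ\mid W_2)$, which is $\lesssim v_1+u_{13}$ by \eqref{eq:genie} and \eqref{eq:key}. The second term is $\lesssim u(\cM)$ by Lemma~\ref{lem:load}. Finally,
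\[
\cZ\cap\tau^{-1}E_{31}=\cB_1+(\cZ\cap\ker\tau)=\cB_1+\{\alpha-\beta:(\alpha,\beta)\in\cV_{12}\}
\]
and $y_1\cB_1=0$, so the third term is $\lesssim m_1(1)$ by \eqref{eq:A}. This proves \eqref{eq:four}.

Add \eqref{eq:three}, \eqref{eq:four} and their counterparts for user 2 in the combinations shown in \eqref{eq:region}. In each combination $v_1$ and $v_2$ cancel. Thus $(r_1,r_2)$ satisfies \eqref{eq:region} up to $O(1/\ell)$, which proves the converse statements of Theorem~\ref{th:main}.

\subsection{Achievability}
There is nothing to prove if $h=1$. Otherwise fix a load $u$ and an integer $q$ with $2\le q\le h$, and put $\theta=\log q/\log(4q)$. We show that $\theta\cD(u)\subseteq\Dml$. The theorem follows by taking $q=h$, or by letting $q\to\infty$ when $h=\infty$. Constants below may depend on $u$ and $q$.

As in \cite{LJ,Mot}, the sources send integer streams and the relay detects aligned sums. We use a fixed digit alphabet and a growing number of random directions, so that no Diophantine condition is needed.

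We will use one elementary estimate. Let $g$ be a sum of independent centered Gaussian vectors whose covariances come from a fixed finite set, and let $J$ be the sum of their supports. Then
\begin{equation}\label{eq:ball}
\Pr(\|g\|\le t)=O(t^{\dim J}),
\end{equation}
uniformly in $t>0$ and in the number of summands. Indeed, the covariance of $g$ dominates the sum of the distinct covariances that occur. That sum is positive definite on $J$ and is one of finitely many matrices.

\subsubsection*{Sources}
There are twelve classes of streams: the eight cells, and four \emph{hidden} classes that the relay does not hear. In the table, $i,j\in\{1,2\}$.
\[
\begin{array}{c|c|c}
\text{class }\nu&\text{space }\cV_\nu&\text{digits}\\\hline
ij&\cV_{ij}&\xi,\eta\\
i3&\cA_i\times0&\xi\\
3j&0\times\cB_j&\eta\\
i0\ \text{(hidden)}&(\cA_i\cap\ker\tau)\times0&\xi\\
0j\ \text{(hidden)}&0\times(\cB_j\cap\ker\tau)&\eta
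\end{array}
\]
Put $u_\nu=N_1+N_2$ for the hidden classes. Class $\nu$ has $n_\nu=\lfloor u_\nu\ell/\log(4q)\rfloor$ streams. For each stream $l$ of the class, draw an independent standard Gaussian direction $(\alpha_l,\beta_l)\in\cV_\nu$. The directions are drawn once and are known to all nodes.

The digits listed in the table are independent and uniform on $\{0,\dots,q-1\}$, and a digit not listed is zero. With $\rho=\sqrt P/\ell^3$, the intended channel input is
\begin{equation}\label{eq:ideal}
x=\rho\sum_l(\xi_l\alpha_l+\eta_l\beta_l).
\end{equation}
Its $x_1$ component depends only on the digits $\xi_l$ and is sent by Source 1. Its $x_2$ component depends only on the digits $\eta_l$ and is sent by Source 2.

Call $\xi_l$ \emph{private} if the first index of its class is 1, and $\eta_l$ private if the second index is 1. Under \eqref{eq:ideal}, private digits do not reach the unintended destination.

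\subsubsection*{Relay}
Let $t_l=\tau\alpha_l$ if stream $l$ carries a digit $\xi$, and $t_l=\tau\beta_l$ otherwise. For a stream of a cell $\nu$, the vector $t_l$ is Gaussian with support $E_\nu$. For a hidden stream it is zero. We have
\[
\tau x=\rho\sum_l(\xi_l+\eta_l)t_l .
\]
The relay estimates the sums $\xi_l+\eta_l\in\{0,\dots,2q-2\}$ of the non-hidden streams from its current observation by minimum distance. It then sends the $x_R$ component of this expression.

Two vectors of sums differ by a vector whose entries take at most $4q-3$ values. Let $D\ne\emptyset$ be the set of cells in which the difference is nonzero, so that $u(D)>0$. The resulting difference in $s$ is $\rho$ times a Gaussian vector with support $\pi E_D$. By \eqref{eq:ball}, the probability that some difference with this $D$ gives a distance below $\ell$ is
\[
O\Bigl((4q-3)^{u(D)\ell/\log(4q)}(\ell/\rho)^{\dim\pi E_D}\Bigr).
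\]
This tends to zero, because $u(D)\le\dim\pi E_D$ and $\log\rho=\ell-3\log\ell$. With probability tending to one, the minimum distance is therefore at least $\ell$, and then the relay errs with probability $o(1)$.

Also with probability tending to one, all $O(\ell)$ directions have norm at most $\ell$. Every transmitted vector then has norm $O(\rho\ell^2)$, so the power constraints hold for large $P$.

\subsubsection*{Destinations}
The relay is memoryless, so it induces a memoryless interference channel whose inputs are the digit vectors $\Xi_1,\Xi_2$. Let $U_k$ consist of the non-private digits of Source $k$. The Han--Kobayashi theorem, in the form of \cite{CMGE} (also \cite[Theorem~6.4]{EK}), states that the capacity region contains the polygon \eqref{eq:region} with $a_1,b_1,c_1,e_1$ replaced by
\begin{equation}\label{eq:HK}
I(\Xi_1;Y_1\mid U_1,U_2),\quad I(\Xi_1;Y_1\mid U_2),\quad I(\Xi_1,U_2;Y_1),\quad I(\Xi_1,U_2;Y_1\mid U_1),
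\end{equation}
and likewise for user 2. It suffices to show that these four quantities are at least $\theta\ell$ times $a_1,b_1,c_1,e_1$, up to $o(\ell)$.

The relay's vector of estimation errors takes $2^{O(\ell)}$ values and is zero with probability $1-o(1)$, so it has entropy $o(\ell)$. This vector and $Y_1$ determine the output that \eqref{eq:ideal} would have produced. We may thus evaluate \eqref{eq:HK} under \eqref{eq:ideal}.

The private digits $\eta$ then have no effect on $Y_1$. So each quantity in \eqref{eq:HK} equals $I(\bar y;\bar y+Z_1)$, where $\bar y$ is the contribution to $y_1(x)$ of the following \emph{active} digits:
\begin{center}
(a) private $\xi$;\qquad (b) all $\xi$;\qquad (c) all $\xi$ and all $\eta$;\qquad (e) private $\xi$ and all $\eta$.
\end{center}
Let $\bar y'$ come from an independent copy of the digits. The rounding of $\bar y$ has entropy $O(1)$ given $\bar y+Z_1$, and Shannon entropy dominates collision entropy. Hence
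\begin{equation}\label{eq:coll}
I(\bar y;\bar y+Z_1)\ge-\log p-O(1),\qquad p=\Pr\bigl(\|\bar y-\bar y'\|\le\sqrt{N_1}\bigr).
\end{equation}

We average $p$ over the directions. For a subspace $J\subseteq\R^{N_1}$, let $\Lambda_\nu(J)$ be the set of integer pairs $(\delta,\epsilon)$ with $|\delta|,|\epsilon|<q$, equal to zero in each position where class $\nu$ has no active digit, such that
\[
y_1(\delta\alpha+\epsilon\beta)\in J\quad\text{for all }(\alpha,\beta)\in\cV_\nu .
\]
Let $\kappa_\nu(J)$ be the number of active digits in a stream of class $\nu$, minus $\dim\operatorname{span}\Lambda_\nu(J)$. Put
\[
\Phi(J)=\dim J+\sum_\nu u_\nu\kappa_\nu(J),
\]
where the sum is over all twelve classes.

Given the digit differences, $(\bar y-\bar y')/\rho$ is a Gaussian vector as in \eqref{eq:ball}. Its support $J$ belongs to a finite family that does not depend on $P$. For the support to be $J$, the difference pair of every stream of class $\nu$ must lie in $\Lambda_\nu(J)$. For one stream this has probability at most $q^{-\kappa_\nu(J)}$, since $\kappa_\nu(J)$ coordinates are determined by the others and a digit difference takes any given value with probability at most $1/q$. Therefore
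\[
\mathbb E\,p\le O(1)\sum_J\rho^{-\dim J}\prod_\nu q^{-n_\nu\kappa_\nu(J)}\le2^{-\theta\ell\min_J\Phi(J)+O(\log\ell)}.
\]
By Markov's inequality, $p\le\ell\,\mathbb E\,p$ with probability at least $1-1/\ell$. For large $P$ we can thus fix directions that satisfy this in all four cases at both destinations, and that also meet the requirements at the relay. In view of \eqref{eq:coll}, the next lemma completes the proof of Theorem~\ref{th:main}.

\begin{lemma}
For every $J$, the number $\Phi(J)$ is at least $a_1,b_1,c_1,e_1$ in cases (a), (b), (c), (e) respectively.
\end{lemma}
\begin{proof}
If a hidden class has $\kappa_\nu(J)>0$, then $\Phi(J)\ge N_1$ and we are done. So we may assume that $J$ contains the images under $y_1$ of all active hidden directions.

\emph{Cases (a) and (b).} Take $i=1$ and $i=2$ respectively, and let $D=\{\nu\in\cR_i:\kappa_\nu(J)=0\}$. The space $\cA_i[D]$ is spanned by $\cA_i\cap\ker\tau$ and the first components of the spaces $\cV_\nu$, $\nu\in D$. Hence $y_1(\cA_i[D])\subseteq J$, and $\Phi(J)\ge\dim y_1(\cA_i[D])+u(\cR_i\setminus D)$.

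\emph{Case (c).} We first show that $J'=J+y_1(\ker\tau)$ satisfies $\Phi(J')\le\Phi(J)$. Let $D_0=\{\nu\in\cP:(1,-1)\in\Lambda_\nu(J)\}$, and consider the map
\[
\cV_{22}\to J'/J,\qquad(\alpha,\beta)\mapsto y_1(\alpha-\beta)\bmod J .
\]
It is onto, because $\ker\tau=\{\alpha-\beta:(\alpha,\beta)\in\cV_{22}\}$. If $\pi\tau\alpha=0$, then $\alpha-\beta$ lies in $(\cA_2\cap\ker\tau)+(\cB_2\cap\ker\tau)$, whose image is in $J$. So the map factors through $\pi\tau\alpha\in\pi E_{22}$, and the induced map vanishes on $\pi E_{D_0}$. By \eqref{eq:load},
\[
\dim J'-\dim J\le\dim\pi E_{22}-\dim\pi E_{D_0}\le u(\cP\setminus D_0).
\]
For $\nu\in\cP\setminus D_0$, the pair $(1,-1)$ lies in $\Lambda_\nu(J')$ but not in the span of $\Lambda_\nu(J)$. Thus $\kappa_\nu$ drops by at least one for these cells, and it increases for no class. This gives $\Phi(J')\le\Phi(J)$.

Now let $D=\{\nu\in\cC:\kappa_\nu(J')=0\}$. The space $\tau^{-1}E_D$ is spanned by $\ker\tau$ and the components of the spaces $\cV_\nu$, $\nu\in D$. So $y_1(\cA_3[D])\subseteq J'$ and $\Phi(J')\ge c_1$.

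\emph{Case (e).} Let $D=\{\nu\in\cR_1:(1,0)\in\Lambda_\nu(J)\}$ and $D'=\{\nu\in\cM:(0,1)\in\Lambda_\nu(J)\}$. As in case (a), $y_1(\cA_1[D]+\cB_2[D'])\subseteq J$. Also $\kappa_\nu(J)\ge1$ on $\cR_1\setminus D$ and on $\cM\setminus D'$. The sets $\cR_1$ and $\cM$ share only the cell $12$. Hence $\Phi(J)$ is at least \eqref{eq:e1}, unless $12\notin D\cup D'$ and $\kappa_{12}(J)=1$.

In this remaining case, $\Lambda_{12}(J)$ contains a pair $(\delta,\epsilon)$ with both entries nonzero. The number $\lambda=-\epsilon/\delta$ has height less than $q\le h$, so it is not a resonance. Hence $\dim J\ge m_1(\lambda)\ge m_1(1)$. The first components of $\cV_{12}$ are first components of $\cV_{13}$, so $13\notin D$. Its second components are second components of $\cV_{22}$ and of $\cV_{32}$, so $22,32\notin D'$. Therefore $\Phi(J)\ge m_1(1)+u_{13}+u(\cM)\ge e_1$.
\end{proof}

\section{Generic channels}
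The region takes a closed form when the direct matrices are generic. Put
\[
S_0=\pi E_{11},\qquad S_1=\pi E_{13},\qquad S_2=\pi E_{31},\qquad \chi=\dim(S_1\cap S_2)-\dim S_0 .
\]
Here $S_k$ consists of the relay observations along which Source $k$ can be neutralized, and $\chi$ counts the dimensions in which the two neutralizations conflict. With $k_1=\dim(\cA_1\cap\ker\tau)$ and $k_2=\dim(\cB_1\cap\ker\tau)$, let
\[
\sigma_1=N_2+k_1+\dim S_1,\quad \sigma_2=N_1+k_2+\dim S_2,\quad
\sigma=\min\Bigl\{\sigma_1,\ \sigma_2,\ \frac{\sigma_1+\sigma_2-\chi}{2}\Bigr\}.
\]
None of these depends on $H_{11}$ or $H_{22}$.

\begin{theorem}\label{th:generic}
(i) Fix arbitrary $H_{12},H_{21},F_1,F_2,G_1,G_2$. For almost all $(H_{11},H_{22})$ there is no resonance, and
\begin{equation}\label{eq:closed}
\Dml=\Dnc=\{(d_1,d_2):\ 0\le d_k\le\min(M_k,N_k),\ \ d_1+d_2\le\sigma\}.
\end{equation}
If $\F=\C$, a relay that applies one fixed real-linear map achieves the capacity region to within a gap independent of $P$.

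(ii) For almost all choices of the eight matrices, $\sigma=\min\{\sigma_1,\sigma_2,B/2\}$, where
\begin{align*}
\sigma_1&=\max\{M_1,\ N_2,\ \min(M_1+N_2,\ M_1+M_R,\ N_2+N_R)\},\\
\sigma_2&=\max\{M_2,\ N_1,\ \min(M_2+N_1,\ M_2+M_R,\ N_1+N_R)\},\\
B&=\max\{M_1+M_2+M_R,\ N_1+N_2+N_R,\ M_1+N_1,\ M_2+N_2,\ M_R+N_R\}.
\end{align*}
\end{theorem}

\subsubsection*{Outer bound}
This step holds for all direct matrices. Taking $D=\emptyset$ in \eqref{eq:abc} gives $a_1\le k_1+u(\cR_1)$ and $b_1\le\dim\ker F_1+u(\cR_2)\le M_1$. The same holds for user 2, and $b_k,c_k\le N_k$. By \eqref{eq:load}, $u(\cR_1)\le\dim S_1$, $u(\{11,21,31\})\le\dim S_2$, and
\[
u(\cR_1)+u(\{11,21,31\})=u(\{11,12,13,21,31\})+u_{11}\le\dim(S_1+S_2)+\dim S_0 .
\]
The right side equals $\dim S_1+\dim S_2-\chi$. The bounds $d_1+d_2\le a_1+c_2$ and $d_1+d_2\le a_2+c_1$, together with their average, give $d_1+d_2\le\sigma$. So $\cD^*$ lies in the polygon \eqref{eq:closed}.

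\subsubsection*{A linear scheme for complex channels}
We combine neutralization as in \cite{LJ,LTC} with asymmetric complex signaling \cite{CJW}. Choose nonnegative $\chi_1,\chi_2\in\frac12\mathbb Z$ with
\[
\chi_1+\chi_2=\chi,\qquad \sigma_1-\chi_2\ge\sigma,\qquad \sigma_2-\chi_1\ge\sigma .
\]
Write $S_1\cap S_2=S_0\oplus C_1\oplus C_2$, where $C_k$ is a real subspace of real dimension $2\chi_k$, and write $S_k=(S_1\cap S_2)\oplus S_k'$. The sum of $S_0,C_1,C_2,S_1',S_2'$ is direct. So there is a real-linear map $A$ such that $(s,As)$ lies in $E_{11}$ for $s\in S_0$, in $E_{13}$ for $s\in C_1\oplus S_1'$, and in $E_{31}$ for $s\in C_2\oplus S_2'$. The relay sends $AY_R$.

Every $\alpha\in\cA_1$ with $\tau\alpha$ on the graph of $A$ is determined by its component $x_1$, and this component lies in the kernel of $H_{21}+G_2AF_1$. That kernel therefore has real dimension at least $2(k_1+\dim S_1-\chi_2)\ge2(\sigma-N_2)$.

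Let $(d_1,d_2)$ be a vertex of \eqref{eq:closed}, so that $2d_1$ and $2d_2$ are integers. Source 1 uses a real subspace $V_1$ of dimension $2d_1$ that contains this kernel or is contained in it. Its interference occupies at most $2(d_1-\sigma+N_2)^+\le2(N_2-d_2)$ real dimensions. Destination 2 projects on a real subspace $V_2'$ of dimension $2d_2$ orthogonal to the interference. Choose $V_2$ and $V_1'$ in the same way. None of these choices involves the direct matrices.

We need the form $\operatorname{Re}\bigl(w^*(H_{kk}v+G_kAF_kv)\bigr)$ on $V_k'\times V_k$ to be nondegenerate for almost all $H_{kk}$. Its determinant is a polynomial in the real and imaginary parts of $H_{kk}$. The part of degree $2d_k$ is the determinant of $\operatorname{Re}(w^*H_{kk}v)$, so it suffices to make this form nondegenerate for one $H_{kk}$.

Write a real subspace $V$ of dimension $m$ as $(V\cap\mathrm iV)\oplus V^0$. A complex basis of $V\cap\mathrm iV$ and a real basis of $V^0$ are together independent over $\C$. Indeed, if $v+\mathrm iv'\in V\cap\mathrm iV$ with $v,v'\in V^0$, then $\mathrm iv'\in V$, so $v'=0$ and then $v=0$. Send the first basis to distinct coordinate vectors. Send the second, two vectors at a time, to $e$ and $\mathrm ie$ for new coordinate vectors $e$, and send a leftover vector to a last coordinate vector. This extends to a complex-linear map $\Psi_V$ that takes $V$ bijectively onto $\C^{\lfloor m/2\rfloor}\oplus\R^{m\bmod2}$. The choice $H_{kk}=\Psi_{V_k'}^*\Psi_{V_k}$ turns the form into the Euclidean inner product on this space.

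Gaussian inputs using a small fixed fraction of $P$ now satisfy all power constraints for large $P$ and give the rates $d_k\log P-O(1)$. The same $A$ serves all vertices, so the sources can time-share among them. With the last statement of Theorem~\ref{th:main}, this proves \eqref{eq:closed} and the constant gap for $\F=\C$. It also shows that $\cD^*$ equals the polygon \eqref{eq:closed}.

\subsubsection*{Absence of resonances, and real channels}
Identify $\cV_{12}$ with $\{(x_1,x_2,x_R):F_1x_1=F_2x_2,\ H_{21}x_1+G_2x_R=0\}$. Then
\[
y_1(\alpha-\lambda\beta)=H_{11}x_1-\lambda H_{12}x_2+(1-\lambda)G_1x_R .
\]
Let $r$ be the codimension of the subspace $\{x_1=0\}$ in $\cV_{12}$. The image of this subspace lies in $J_0=H_{12}\ker F_2+G_1\ker G_2$, and equals $J_0$ when $\lambda\ne0,1$. On a complement, $x_1$ is injective, so the map can be made arbitrary there by the choice of $H_{11}$. Thus for each rational $\lambda\ne0,1$ and almost all $H_{11}$,
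\[
m_1(\lambda)=\min(N_1,\ \dim J_0+r)\ge m_1(1).
\]
The same holds for $m_2$. Since the rationals are countable, almost all direct matrices give no resonance.

For $\F=\R$, Theorem~\ref{th:main} now gives $\Dml=\Dnc=\cD^*$ almost everywhere. The dimensions that define $\cD^*$ are ranks of matrices with entries polynomial in $H_{11}$ and $H_{22}$. They take the same values at almost all real points as at almost all complex points. Hence $\cD^*$ is again the polygon \eqref{eq:closed}, and (i) is proved.

\subsubsection*{Counting antennas}
Draw all entries as independent Gaussians. By the Frobenius--K\"onig theorem, the rank of a matrix with such entries and prescribed zeros is almost surely the least number of rows and columns covering its nonzero positions. We have
\begin{align*}
\sigma_1&=M_1+N_2-\rank\begin{bmatrix}H_{21}\\F_1\end{bmatrix}-\rank\begin{bmatrix}H_{21}&G_2\end{bmatrix}+\rank\begin{bmatrix}H_{21}&G_2\\F_1&0\end{bmatrix}\\
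&=M_1+N_2-\min(M_1,N_2+N_R)-\min(N_2,M_1+M_R)\\
&\qquad+\min(M_1+N_2,\ M_1+M_R,\ N_2+N_R).
\end{align*}
This equals $N_2$ if $M_1+M_R\le N_2$, equals $M_1$ if $N_2+N_R\le M_1$, and equals the last minimum otherwise. That is the stated formula, and $\sigma_2$ is symmetric.

The space $\cV_{11}$ is isomorphic to the kernel of
\[
\begin{bmatrix}0&H_{12}&G_1\\H_{21}&0&G_2\\F_1&-F_2&0\end{bmatrix},
\]
so $\dim\cV_{11}=B-N_1-N_2-N_R$. Let $Q_1=\{x_R:(0,x_R)\in E_{13}\}$ and $Q_2=\{x_R:(0,x_R)\in E_{31}\}$. We also have $\dim\cV_{11}=k_1+k_2+\dim S_0+\dim(Q_1\cap Q_2)$. Therefore
\[
B-(\sigma_1+\sigma_2-\chi)=N_R-\dim(S_1+S_2)+\dim(Q_1\cap Q_2)\ \ge0 .
\]
If this is zero we are done, so suppose it is positive. The pairs $(S_1,Q_1)$ and $(S_2,Q_2)$ depend on disjoint sets of matrices, and each of the four subspaces has a rotation invariant law. So $S_1,S_2$ are in general position, and so are $Q_1,Q_2$. It follows that $S_1\cap S_2=0$ or $Q_1+Q_2=\F^{M_R}$.

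In the second case, any $(s,t_1)\in E_{13}$ and $(s,t_2)\in E_{31}$ can be made equal by adding elements of $Q_1$ and $Q_2$ to $t_1$ and $t_2$, so $S_0=S_1\cap S_2$. In both cases $\chi=0$. Then $B/2\ge(\sigma_1+\sigma_2)/2\ge\min(\sigma_1,\sigma_2)=\sigma$, which proves (ii).\hfill$\square$

\begin{remark}
For $M_k=N_k=M$ the sum DoF in Theorem~\ref{th:generic} reduces to \eqref{eq:LTC}. If also $M_R=N_R=M$, the sum capacity of almost every complex channel is $\frac{3M}2\log P+O(1)$, with or without relay memory.
\end{remark}

\section{Single antenna case}
We now show that resonances cause a real loss. Let all antenna numbers be 1 and let $F_1,F_2,G_1,G_2$ be nonzero. Put $g_{kj}=H_{kj}/(G_kF_j)$. Assume $g_{12}\ne g_{21}$, so that no single amplification factor cancels both cross links, and define
\[
\lambda_1=\frac{g_{11}-g_{21}}{g_{12}-g_{21}},\qquad\lambda_2=\frac{g_{22}-g_{12}}{g_{21}-g_{12}},\qquad
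\Pi=\{0\le d_1,d_2\le1,\ d_1+d_2\le\tfrac32\}.
\]

\begin{theorem}\label{th:siso}
Let $\cD$ be either $\Dml$ or $\Dnc$. Then $\cD\subseteq\Pi$, with equality if and only if neither $\lambda_1$ nor $\lambda_2$ is rational. If $\lambda_1,\lambda_2\notin\{0,1\}$, then $\cD^*=\Pi$, the resonances are the rational numbers among $\lambda_1,\lambda_2$, and
\[
1-\frac2{\log(4h)}\ \le\ \max\{t:t\Pi\subseteq\cD\}\ \le\ 1-\frac c{\log(4h)}
\]
for an absolute constant $c>0$.
\end{theorem}

We use the following sum-difference inequality of Tao \cite[main theorem, part (i)]{Tao}. There is an absolute constant $c_0\in(0,1]$ such that, for every rational $\lambda$ of height $h'$ and all finitely supported, possibly dependent, $\mathbb Q$-valued random variables $U,V$,
\[
H(\lambda U+V)\le(2-\delta)\max\{H(U),H(V),H(U+V)\},\qquad\delta=c_0/\log(4h').
\]
The cases $\lambda=0,1$ are trivial. Any two of $U,V,U+V$ determine $\lambda U+V$, so the maximum is at most $H(U)+H(V)+H(U+V)-H(\lambda U+V)$. Hence
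\begin{equation}\label{eq:tao}
(3-\delta)H(\lambda U+V)\le(2-\delta)\bigl(H(U)+H(V)+H(U+V)\bigr).
\end{equation}
This extends to $\mathbb Q^n$ by applying a rational linear form that is injective on the four supports. Being linear in the entropies, it also holds conditionally.

\begin{proof}[Proof of Theorem~\ref{th:siso}]
Rescale the coordinates so that $s=x_1+x_2$ and $y_k=g_{k1}x_1+g_{k2}x_2+x_R$.

\emph{The polygon.} Here $E_{11}=0$, the spaces $E_{12}=E_{13}$ and $E_{21}=E_{31}$ are the lines spanned by $(1,-g_{21})$ and $(1,-g_{12})$, and the other $E_\nu$ equal $\F^2$. So $\sigma_1=\sigma_2=2$ and $\chi=1$, and the outer bound of Section~5 gives $\cD^*\subseteq\Pi$. Also $m_k(\lambda)$ is 0 at $\lambda=\lambda_k$ and 1 elsewhere.

Suppose $\lambda_1,\lambda_2\notin\{0,1\}$, and take the load $u_{12}=u_{21}=\frac12$. The map $y_1$ is nonzero on each of $\cA_1$, $\cA_2[\{21\}]$ and $\cB_2[\{12\}]$. Thus the dimension terms in \eqref{eq:abc} and \eqref{eq:e1} equal 1 whenever $E_D$ or $E_{D'}$ is nonzero. It follows that $a_1=\frac12$ and $b_1=c_1=e_1=1$, and likewise for user 2. Hence $\cD^*=\Pi$, and Theorem~\ref{th:main} gives all the achievability claims.

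\emph{The loss.} By symmetry it remains to prove the following. If $\lambda_1$ is rational of height $h'$, and $(\frac12-\varepsilon,1-\varepsilon)\in\Dnc$ with $0\le\varepsilon\le\frac12$, then $\varepsilon\ge\delta/36$.

We use the notation of Section~4.1, now allowing errors $o(1)$ and writing $\sH(L)$ for $\sH(LX)$. Define the linear forms
\[
f_1=\frac{x_R+g_{12}s}{g_{12}-g_{21}},\qquad f_2=s-f_1,\qquad z=f_1-x_1=x_2-f_2 .
\]
Up to nonzero factors, $y_1=\lambda_1x_1+z$ and $y_2=\lambda_2x_2-z$. By \eqref{eq:fano},
\[
\sH(z\mid W_1)\approx\sH(f_1\mid W_1)\approx v_2\lesssim1-r_1,\qquad
\sH(z\mid W_2)\approx\sH(f_2\mid W_2)\approx v_1\lesssim1-r_2 .
\]
With $\mu=2-r_1-r_2\approx\frac12+2\varepsilon$, inequality \eqref{eq:split} gives $\sH(z)\lesssim\mu$.

Since $y_2$ is a linear function of $x_1$ and $\tau$, \eqref{eq:B} gives
\begin{equation}\label{eq:r2}
r_2\lesssim\sH(y_2\mid W_1)\lesssim\sH(s\mid W_1)\lesssim v_2+\sH(s\mid f_1).
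\end{equation}
It also gives $\sH(s,f_1)\approx\sH(s)\lesssim1$. Hence $\sH(f_1)\lesssim1+v_2-r_2\lesssim\mu$, and in the same way $\sH(f_2)\lesssim\mu$. Inserting $\sH(s\mid f_1)\lesssim\sH(f_2)\lesssim\mu$ in \eqref{eq:r2} yields
\[
\sH(y_1)\gtrsim r_1+v_2\gtrsim r_1+r_2-\mu\approx1-4\varepsilon .
\]
Finally, $\sH(x_1)\le\sH(W_1)\approx\frac12-\varepsilon$.

Apply \eqref{eq:tao}, conditionally on $\omega$, to the rounded sequences of $x_1$ and $z$. These have finite support given $\omega$, and rounding before or after forming a linear combination changes entropies by only $O(n)$. As $P\to\infty$ we obtain
\[
(3-\delta)(1-4\varepsilon)\le(2-\delta)(\tfrac32+3\varepsilon).
\]
This says $\delta/2\le(18-7\delta)\varepsilon$, so $\varepsilon\ge\delta/36$.
\end{proof}

\section{Conclusion}
We have determined the DoF region of the 2 user interference channel with an instantaneous relay for all antenna numbers and for every channel without a resonance. For the remaining channels we have located it within a relative error of order $1/\log h$.

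\subsection*{\it Observations}
\begin{enumerate}
\item Without a resonance, neither memory nor knowledge of future observations adds any DoF to what the relay obtains from its current observation.
\item The ranks that define $\cD^*$ cannot determine the region of every channel. All channels of Section~6 with $\lambda_1,\lambda_2\notin\{0,1\}$ share these ranks, yet only those with both numbers irrational attain $\Pi$.
\item Several instantaneous relays that do not hear one another can be merged into one. The outer bound of Theorem~\ref{th:main} therefore applies to them too.
\end{enumerate}

The exact region of a resonant channel remains open, and the proof of Theorem~\ref{th:siso} suggests that it depends on sharp constants in sum-difference inequalities. We also do not know the region for several relays that cannot cooperate.

\begin{thebibliography}{99}\small
\bibitem{LJ} N. Lee and S. A. Jafar, ``Aligned interference neutralization and the degrees of freedom of the 2 user interference channel with instantaneous relay,'' arXiv:1102.3833, 2011.
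\bibitem{LW} N. Lee and C. Wang, ``Aligned interference neutralization and the degrees of freedom of the two-user wireless networks with an instantaneous relay,'' \emph{IEEE Trans. Commun.}, vol.~61, 2013.
\bibitem{LTC} T. Liu, D. Tuninetti and S.-Y. Chung, ``On the DoF region of the two-user interference channel with an instantaneous relay,'' arXiv:1506.06558, 2015.
\bibitem{Azari} A. Azari, F. Lahouti and T. Weber, ``Degrees of freedom for instantaneous-relay aided interference channel: Bounds and achievable schemes,'' arXiv:1508.00927, 2015.
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Degrees of freedom of wireless networks with relays, feedback, cooperation, and full duplex operation,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{EH} A. El Gamal and N. Hassanpour, ``Relay-without-delay,'' in \emph{Proc. IEEE ISIT}, 2005.
\bibitem{Gou} T. Gou, S. A. Jafar, C. Wang, S.-W. Jeon and S.-Y. Chung, ``Aligned interference neutralization and the degrees of freedom of the $2\times2\times2$ interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
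\bibitem{EO} R. H. Etkin and E. Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{EC} A. El Gamal and M. H. M. Costa, ``The capacity region of a class of deterministic interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, 1982.
\bibitem{HL} M. Hegazy and C. T. Li, ``Randomized quantization with exact error distribution,'' in \emph{Proc. IEEE ITW}, 2022.
\bibitem{Mot} A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{CMGE} H.-F. Chong, M. Motani, H. K. Garg and H. El Gamal, ``On the Han--Kobayashi region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
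\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}, Cambridge University Press, 2011.
\bibitem{CJW} V. R. Cadambe, S. A. Jafar and C. Wang, ``Interference alignment with asymmetric complex signaling: Settling the H{\o}st-Madsen--Nosratinia conjecture,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{Tao} T. Tao, ``Sum-difference exponents for boundedly many slopes, and rational complexity,'' arXiv:2511.15135, 2025.
\end{thebibliography}
\end{document}
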